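\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\rds}{$r$DS}
\newcommand{\crds}{$r$CDS}

\title{Short proofs of the tight lower bounds for $r$-domination\\ over tree decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In graphs of treewidth $\tw$, $r$-dominating set and connected $r$-dominating set can be solved in $O^*((2r+1)^\tw)$ and $O^*((2r+2)^\tw)$ time. Borradaile and Le showed that lowering either base gives an exponentially faster algorithm for SAT. We give a short, self-contained proof of both lower bounds for every $r\ge1$. A branching step removes the need for group gadgets, and one simple gadget enforces every constraint. The connected problem uses the same construction with one more value per variable.
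\end{abstract}

\section{Introduction}

For many NP-hard problems, the exact base of the exponential dependence on treewidth\footnote{Definitions are collected in Appendix~\ref{app:notation}.} is tied to the complexity of SAT. Lokshtanov, Marx and Saurabh~\cite{LMS} showed that an $O^*((3-\epsilon)^\tw)$-time algorithm for dominating set would solve $n_0$-variable SAT in $O^*(2^{\delta n_0})$ time for some $\delta<1$, contradicting the Strong Exponential Time Hypothesis~\cite{IP}. Cygan et al.~\cite{CNPPRW} did the same for connected dominating set, where the base is $4$. Borradaile and Le~\cite{BL} extended both results to domination at distance $r$. Their two lower bounds are the subject of this paper.

\subsection{Lower bounds for $r$-domination}

A set $D$ of vertices \emph{$r$-dominates} a graph if every vertex has distance at most $r$ from $D$. The $r$-dominating set problem (\rds) asks whether there is such a set of size at most $k$. The connected version (\crds) asks in addition that $D$ induce a connected subgraph.

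\begin{center}
\begin{tabular}{r|c|c|c|c}
 & Base & Case $r=1$ & General $r$ & This paper\\ \hline
\rds & $2r+1$ & \cite{LMS} & \cite{BL,Lampis25} & Theorem~\ref{thm:ds}\\
\crds & $2r+2$ & \cite{CNPPRW} & \cite{BL} & Theorem~\ref{thm:cds}
\end{tabular}
\end{center}

As in~\cite{BL}, SAT means CNF satisfiability with no bound on the clause width, and the theorems are implications that assume no hypothesis. (See~\cite{KPSXZ} for a recent discussion of why unrestricted and fixed-width SAT should be kept apart.) The proofs of the two theorems rely on no earlier result.

\paragraph{Lower bound for $r$-dominating set} We prove the following in Section~\ref{sec:ds}.

\begin{theorem}\label{thm:ds}
Let $r\ge1$ and $1\le b<2r+1$. If \rds\ can be solved in $b^{\pw}n^{O(1)}$ time on $n$-vertex graphs given with a path decomposition of width $\pw$, then SAT can be solved in $O^*(2^{\delta n_0})$ time for some $\delta<1$.
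\end{theorem}

\noindent The choice $b=(2-\epsilon)r+1$ gives Theorem~2 of~\cite{BL}. The closest later proof is due to Lampis~\cite{Lampis25}. He reduces from a constraint satisfaction problem over $2r+1$ values, whose hardness he establishes separately. His bound holds under a weaker assumption, the primal pathwidth SETH, and we do not recover that strengthening. Hartmann and Marx~\cite{HM} adapt the idea of~\cite{BL} to walk domination.

From~\cite{LMS,BL} we keep the long paths cut into blocks of $2r+1$ vertices, the doubled guards, and the repetition of clauses. The paths that we call tethers are a device of Drange et al.~\cite{Drange}, used there to exempt vertices from domination (see also~\cite{Eickmeyer}).

\paragraph{Lower bound for connected $r$-dominating set} We prove the following in Section~\ref{sec:cds}.

\begin{theorem}\label{thm:cds}
Let $r\ge1$ and $1\le b<2r+2$. If \crds\ can be solved in $b^{\pw}n^{O(1)}$ time on $n$-vertex graphs given with a path decomposition of width $\pw$, then SAT can be solved in $O^*(2^{\delta n_0})$ time for some $\delta<1$.
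\end{theorem}

\noindent The choice $b=(2-\epsilon)r+2$ gives Theorem~4 of~\cite{BL}, which is the only earlier proof for $r\ge2$ that we know of. From it we take the paths of length $r+1$ to a root, with one vertex forced at each level.

Borradaile and Le also allow $r=n^{o(1)}$. Our reductions cover this range in the same sense as theirs: $\delta$ depends on $r$. For the two bases above, neither proof keeps $\delta$ bounded away from $1$ as $r$ grows. Appendix~\ref{app:radius} gives the exact statement. For completeness, Appendix~\ref{app:alg} derives the matching upper bounds up to polynomial factors.

\subsection{Motivation}

Much of the length of the earlier proofs comes from the fact that the base $q$ need not be a power of two. To avoid waste, a group of Boolean variables is encoded by a tuple of $q$-valued choices. This is done either inside the graph~\cite{LMS,BL} or in a separate reduction to constraint satisfaction~\cite{Lampis20,Lampis25}. The graph must then check relations among several choices. In~\cite{BL} this takes a selector for every assignment to a group, frames for \rds, and cores and parity-dependent patterns for \crds.

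We avoid tuples by branching. Each group is restricted to a list of $q$ assignments, and all combinations of lists are tried. Such restrictions of the domain are familiar from algorithms for constraint satisfaction~\cite{BE}. A group is now a single choice, and a clause says only that the solution meets a certain set of vertices. Following a pattern used, for example, in~\cite{CM}, we first allow such conditions for free and then remove them with one gadget. The same gadget serves both problems.

\section{Lower Bound for $r$-dominating Set}\label{sec:ds}

An instance of \emph{$q$-valued SAT} has variables $x_1,\dots,x_N$, each taking one of $q$ values, and clauses $C_0,\dots,C_{m-1}$. A clause is a set of pairs $(i,a)$, and it is satisfied if $x_i=a$ for at least one of its pairs.

For $q=2r+1$ we will turn such an instance $\phi$, in polynomial time, into an equivalent instance of \rds\ with a path decomposition of width $N+O(1)$. The algorithm assumed in Theorem~\ref{thm:ds} then decides $\phi$ in $O^*(b^N)$ time. By the following lemma, this is enough.

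\begin{lemma}\label{lem:lists}
Let $1\le b<q$, and put $\gamma=1-b/q$ and $g=\lceil\log_2(2q/\gamma)\rceil$. If $q$-valued SAT can be solved in $O^*(b^N)$ time, then SAT can be solved in $O^*(2^{\delta n_0})$ time, where $\delta=1-\gamma/(2g)$.
\end{lemma}

\begin{proof}
After adding fewer than $g$ unused variables, split the Boolean variables into $N=n_0/g$ groups of size $g$. Cover the $2^g$ assignments to each group by $\lceil 2^g/q\rceil$ lists of length $q$, repeating entries if necessary.

Choose one list for each group, and let $x_i=a$ mean that group $i$ receives the $a$-th entry of its list. Replace each clause by the set of pairs $(i,a)$ whose entry makes one of its literals true. The formula is satisfiable if and only if some choice of lists gives a satisfiable $q$-valued instance.

Trying all choices takes $O^*\big((\lceil 2^g/q\rceil\, b)^N\big)$ time. Since $b<q\le 2^g\gamma/2$,
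\[
\lceil 2^g/q\rceil\, b\ \le\ 2^g(1-\gamma)+b\ \le\ 2^g(1-\gamma/2)\ \le\ 2^{g-\gamma/2}\ =\ 2^{\delta g}. \qedhere
\]
\end{proof}

\paragraph{Classes and tests} Let $H$ be a graph whose vertices are partitioned into $k$ \emph{classes}. One class is a singleton $\{h\}$, and we call $h$ the \emph{hub}. We are also given some subsets of $V(H)$, called \emph{tests}. A set $D\subseteq V(H)$ is \emph{admissible} if it contains exactly one vertex of each class and meets every test. The next gadget enforces admissibility.

\paragraph{Spiders} To put a \emph{spider} on a set $S\subseteq V(H)$, add a new vertex, its \emph{center}. Join the center to each vertex of $S$ by a path of length $r$, called a \emph{leg}. Join each internal vertex of each leg to $h$ by a path of length $r$, called a \emph{tether}. The internal vertices of all these paths are new.

Let $G$ be $H$ with two spiders on each class and one spider on each test.

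\begin{observation}\label{obs:spider}
The graph $G$ has the following properties.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Every new vertex other than a center is within distance $r$ of $h$.
\item The ball of radius $r$ around the center of a spider on $S$ consists of $S$ and some new vertices of that spider.
\item Every path of length at most $r$ between two vertices of $H$ lies in $H$.
\end{enumerate}
\end{observation}

\begin{proof}
Every vertex in (a) lies on a tether. For (b), a path from the center first reaches $H$ either along a whole leg, after exactly $r$ edges, or along part of a leg and a whole tether, after more than $r$ edges. For (c), a path that leaves $H$ and returns contains either two whole legs, or a whole tether and another edge.
\end{proof}

\begin{lemma}\label{lem:spider}
The $r$-dominating sets of $G$ of size at most $k$ are exactly the admissible $r$-dominating sets of $H$. Each such set induces the same subgraph in $G$ as in $H$.
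\end{lemma}

\begin{proof}
An admissible $r$-dominating set of $H$ has size $k$. It dominates the centers because it meets every class and every test. It dominates the other new vertices because it contains $h$.

Conversely, let $D$ be an $r$-dominating set of $G$ with $|D|\le k$. Take one spider on each class. By~(b), the balls around these $k$ centers are disjoint. Each of them meets $D$, so $D$ lies in their union and contains no new vertex of any other spider. By~(b) again, applied to those other spiders, $D$ meets every class and every test. As $|D|\le k$, it is admissible, and by~(c) it $r$-dominates $H$. Finally, $H$ is an induced subgraph of $G$.
\end{proof}

The \emph{skeleton} of $G$ is $H$ together with the centers, each joined by single edges to the vertices of its set.

\begin{observation}\label{obs:width}
A path decomposition of the skeleton with $h$ in every bag extends to one of $G$ whose width is larger by at most $3$.
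\end{observation}

\begin{proof}
The internal vertices of one leg and of its tethers form a path with pendant paths. This tree has a path decomposition with bags $Y_1,\dots,Y_s$ of size at most $3$. Its only outside neighbors are $h$ and the two ends of the leg, and these lie in a common bag $X$ of the skeleton. Insert $X\cup Y_1,\dots,X\cup Y_s$ directly after $X$. Do this for every leg.
\end{proof}

It remains to build $H$ from $\phi$. Put $L=2r+1$ and $M=qNm$. In this section $q=L$, and the values are $1,\dots,L$.

\paragraph{Wires} For each variable $x_i$, the graph $H$ has a cycle $h,v^i_1,v^i_2,\dots,v^i_{ML},h$, called a \emph{wire}. We also write $v^i_0$ for $h$. The wire is cut into \emph{blocks}
\[
B^i_j=\{v^i_{jL+1},\dots,v^i_{jL+L}\},\qquad 0\le j<M.
\]
The classes are $\{h\}$ and the blocks. The blocks $B^1_j,\dots,B^N_j$ form \emph{column} $j$. The \emph{indicator} of value $a$ in $B^i_j$ is the vertex $d^i_j(a)=v^i_{jL+a}$.

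\paragraph{Representing clauses} Column $j$ has the single test
\begin{equation}\label{eq:test}
T_j=\{\,d^i_j(a) : (i,a)\in C_{j\bmod m}\,\}.
\end{equation}
This completes the construction. The graph $G$ has $O(mN^2r^4)$ vertices.

\begin{lemma}\label{lem:ds-forward}
If $\phi$ is satisfiable, then $H$ has an admissible $r$-dominating set.
\end{lemma}

\begin{proof}
Given a satisfying assignment $(a_1,\dots,a_N)$, choose $h$ and all the vertices $d^i_j(a_i)$. This set is admissible. Around each wire, consecutive chosen vertices (including $h$) are at most $2r+1$ edges apart, so every vertex is within distance $r$ of one.
\end{proof}

\begin{lemma}\label{lem:ds-backward}
If $H$ has an admissible $r$-dominating set $D$, then $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $a^i_j$ be the value whose indicator in $B^i_j$ belongs to $D$. If $a^i_{j+1}>a^i_j$, then the two indicators are at least $2r+2$ edges apart along the wire. Some vertex between them is more than $r$ edges from both, and it is not dominated. Hence
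\begin{equation}\label{eq:mono}
a^i_{j+1}\le a^i_j\qquad\text{for all $i$ and all $j<M-1$.}
\end{equation}
It follows that the vector $(a^1_j,\dots,a^N_j)$ changes at most $(q-1)N$ times as $j$ increases. Cut the columns into $qN$ runs of $m$ consecutive columns. On some run the vector is constant. Every clause has a test in this run, and $D$ meets that test, so the vector satisfies $\phi$.
\end{proof}

\begin{lemma}\label{lem:ds-width}
A path decomposition of $G$ of width $N+O(1)$ can be built in polynomial time.
\end{lemma}

\begin{proof}
List the vertices of $H-h$ column by column, within a column block by block, and within a block in their order along the wire. For each $v\in B^i_j$ in this list, make a bag containing
\begin{itemize}[noitemsep]
\item $v$, and from each wire the last vertex listed before $v$, if there is one;
\item $h$, and the centers of the five spiders on $\{h\}$, $B^i_j$ and $T_j$.
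\end{itemize}
Every vertex of the skeleton occupies consecutive bags, and every edge lies in a bag. The bags have at most $N+7$ vertices. Now apply Observation~\ref{obs:width}.
\end{proof}

By Lemmas~\ref{lem:spider}, \ref{lem:ds-forward} and~\ref{lem:ds-backward}, $\phi$ is satisfiable if and only if $G$ has an $r$-dominating set of size at most $k$. Lemmas~\ref{lem:ds-width} and~\ref{lem:lists} now give Theorem~\ref{thm:ds}.

\section{Lower Bound for Connected $r$-dominating Set}\label{sec:cds}

We now reduce from $q$-valued SAT with $q=2r+2$. We keep $L=2r+1$ and $M=qNm$, and we keep the wires, the blocks and their classes.

The extra value arises as follows. When the last vertex of every block of a wire is chosen, each block can either connect its own chosen vertex to the hub or connect that of the preceding block. The second option is a new value $*$, which we place between $L-1$ and $L$. So the values are
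\[
1<2<\dots<L-1<*<L,\qquad\text{where } *=L-\tfrac12,
\]
and value $a$ will choose vertex number $\lceil a\rceil$ of a block. We describe one wire and omit the superscript $i$.

\paragraph{Stalks} For each block $B_j$ and each value $a$, add to $H$ a \emph{stalk}. This is a path of length $r+1$ that runs from $h$, through $r$ internal vertices of its own, to its \emph{tip}. The tip is $v_{jL+a}$ if $a\ne *$, and $v_{jL}$ if $a=*$. (For $j=0$ the stalk of $*$ returns to $h$. It is then a cycle, or a single edge if $r=1$.)

For $\ell=1,\dots,r$, the $\ell$-th internal vertices of the $q$ stalks of $B_j$ form a class. The indicator $d_j(a)$ is now the first internal vertex of the stalk of $a$. The tests $T_j$ are defined by~\eqref{eq:test}, using these indicators.

\paragraph{Tying stalks to blocks} Let $P_j(a)$ consist of $v_{jL+\lceil a\rceil}$ and all vertices of the stalk of $a$, including both ends. For every value $a$ and every $v\in P_j(a)$, add the test
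\[
\{v\}\cup\{\,d_j(a') : a'\ne a\,\}.
\]
The indicators of a block form a class. So this test says that choosing $d_j(a)$ forces choosing $v$. Since $P_j(a)$ meets $B_j$ and each of the $r$ classes on its stalks, we get:

\begin{observation}\label{obs:stalk}
An admissible set that contains $d_j(a)$ contains all of $P_j(a)$. It contains no other vertex of $B_j$, and no internal vertex of another stalk of $B_j$.
\end{observation}

In this situation we call the stalk of $a$ \emph{chosen}. Let $G$ be obtained from $H$ by adding spiders as before. It has $O(mN^2r^6)$ vertices.

\begin{lemma}\label{lem:cds-forward}
If $\phi$ is satisfiable, then $H$ has an admissible connected $r$-dominating set.
\end{lemma}

\begin{proof}
Given a satisfying assignment $(a_1,\dots,a_N)$, let $D$ be the union of all the sets $P^i_j(a_i)$. If $a_i=*$, the tip $v^i_{jL}$ is either $h$ or the vertex already chosen in the preceding block. Hence $D$ has exactly one vertex in each class, and it meets every test.

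The wires are dominated as in Lemma~\ref{lem:ds-forward}, and the internal vertices of stalks are within distance $r$ of $h$.

The chosen stalks lie in $D$ and contain $h$. If $a_i\ne*$, the vertex chosen in a block of wire $i$ is the tip of that block's chosen stalk. If $a_i=*$, it is the tip of the next block's chosen stalk, except in the last block, where it is adjacent to $h$. So $D$ is connected.
\end{proof}

\begin{lemma}\label{lem:cds-backward}
If $H$ has an admissible connected $r$-dominating set $D$, then $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a wire, and let $a_j$ be the value with $d_j(a_j)\in D$. It is enough to prove~\eqref{eq:mono}, since the rest of the proof of Lemma~\ref{lem:ds-backward} then applies unchanged. Suppose that $a_{j+1}>a_j$.

If $\lceil a_{j+1}\rceil>\lceil a_j\rceil$, then the vertices chosen in $B_j$ and $B_{j+1}$ are at least $2r+2$ edges apart along the wire. Take a vertex $v$ between them that is more than $r$ edges from both. A path of length at most $r$ from $v$ to $D$ would have to enter a stalk at a tip outside $D$. By Observation~\ref{obs:stalk}, that stalk is not chosen and has no internal vertex in $D$. The path would have to follow all of its $r+1$ edges. So $v$ is not dominated, a contradiction.

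Otherwise $a_j=*$ and $a_{j+1}=L$. In both blocks, $D$ contains only the last vertex. Thus $u=v_{(j+1)L}$ is in $D$, and its two neighbors on the wire are not. The only stalks with tip $u$ are the stalk of $L$ in $B_j$ and the stalk of $*$ in $B_{j+1}$, and neither is chosen. So $u$ has no neighbor in $D$. Since $h\in D$, this contradicts connectivity.
\end{proof}

\begin{lemma}\label{lem:cds-width}
A path decomposition of $G$ of width $N+O(r^2)$ can be built in polynomial time.
\end{lemma}

\begin{proof}
Start with the bags listed in the proof of Lemma~\ref{lem:ds-width}. Let $W^i_j$ consist of the internal vertices of the stalks of $B^i_j$ and the centers for the classes and tests added to $B^i_j$ in this section. Then $|W^i_j|=O(r^2)$. Add $W^i_j$ to the bag of every $v\in B^i_j$.

In the skeleton, the neighbors of $W^i_j$ are among $h$, the vertices of $B^i_j$, the vertex $v^i_{jL}$ and the center for $T_j$. Each of them occurs in one of these bags. Now apply Observation~\ref{obs:width}.
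\end{proof}

By Lemmas~\ref{lem:spider}, \ref{lem:cds-forward} and~\ref{lem:cds-backward}, $\phi$ is satisfiable if and only if $G$ has a connected $r$-dominating set of size at most $k$, the number of classes. Lemmas~\ref{lem:cds-width} and~\ref{lem:lists} now give Theorem~\ref{thm:cds}.

\appendix

\section{Notation}\label{app:notation}

The length of a path is its number of edges, and $O^*$ hides factors polynomial in the input size. A \emph{tree decomposition} assigns a bag of vertices to each node of a tree. Each edge must lie in some bag, and the bags containing any given vertex must form a nonempty subtree. The \emph{width} is the largest bag size minus one. If the tree is a path, we speak of a \emph{path decomposition}. Treewidth and pathwidth are the least possible widths, so lower bounds for pathwidth also hold for treewidth.

\section{Growing radius}\label{app:radius}

An algorithm that accepts every radius up to some bound $n^{o(1)}\ge 1$ accepts a fixed radius, and Theorems~\ref{thm:ds} and~\ref{thm:cds} apply directly. Suppose instead that it works only for $r=r(n)$, where $r(n)=n^{o(1)}$ is computable in time polynomial in $n$.

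For a formula with $n_0$ variables and $m$ clauses, our graphs have at most $(2mn_0r)^c$ vertices, where $c$ is an absolute constant. Put $n=(2mn_0)^{2c}$ and $r=r(n)$. For large formulas $r^c\le\sqrt n$, so we can pad $G$ to exactly $n$ vertices with leaves attached to $h$. These leaves affect neither Lemma~\ref{lem:spider} nor the bounds on the width.

The lists in Lemma~\ref{lem:lists} add an overhead polynomial in $q/\gamma$. The additive term in the width costs a polynomial factor $q^{O(1)}$ for \rds. For \crds\ it costs $q^{O(r^2)}$. This is $2^{n_0^{o(1)}}$, and hence negligible below, whenever $r=n_0^{o(1)}$, in particular for formulas of polynomial length. (The additive term for \crds\ in~\cite{BL} is larger: it is $O((2r+2)^{2p})$ for a large constant $p$.)

For the bases $b=q-\epsilon r$ of~\cite{BL}, with $0<\epsilon<1$, we have $\gamma\ge\epsilon/4$. Lemma~\ref{lem:lists} then gives
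\[
\delta=1-\Omega_\epsilon(1/\log q).
\]
The exponent obtained in~\cite{BL} is at least $\log b/\log q\ge1-1/\log_2 q$, so the two savings have the same order in $r$.

For $b=q^{1-\epsilon}$ we get a constant $\delta<1$ even when $r$ grows. For bounded $q$ this is Lemma~\ref{lem:lists}. For large $q$, use groups of size $g=\lfloor\log_2q\rfloor$ in its proof. One list per group then suffices, and $\delta=(1-\epsilon)(1+1/g)\le1-\epsilon/2$ once $g\ge2/\epsilon$.

\section{Algorithms for $r$-dominating Set and Connected $r$-dominating Set}\label{app:alg}

The upper bounds of~\cite{BL} have a short derivation if we ignore the polynomial factor in $n$, which for \rds\ is linear in~\cite{BL}. The ingredients are the change of states of~\cite{RBR}, written as inclusion--exclusion, and Cut\&Count~\cite{CNPPRW}. Assume that $r\le n$ and that a tree decomposition of width $\tw$ is given.

\paragraph{$r$-dominating set} Call $f:V\to\{0,\dots,r\}$ \emph{smooth} if adjacent labels differ by at most $1$. Call a vertex \emph{stuck} if its label is positive and no neighbor has a smaller label. Let $D=f^{-1}(0)$. Smoothness gives $f\le \mathrm{dist}(\cdot,D)$, and if no vertex is stuck, following decreasing labels gives $f\ge \mathrm{dist}(\cdot,D)$. So the smooth labelings without stuck vertices are exactly the distance functions of $r$-dominating sets. By inclusion--exclusion,
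\[
\sum_{D\ r\text{-dominating}}y^{|D|}\ =\ \sum_{f\text{ smooth}}\ \ \sum_{U\subseteq\{\text{stuck vertices of }f\}}(-1)^{|U|}\,y^{|f^{-1}(0)|}.
\]
A pair $(f,U)$ gives each vertex one of $q=2r+1$ states. The conditions on the pair can be checked edge by edge, and the summand is a product over the vertices. Any such sum can be evaluated in $q^{\tw+1}n^{O(1)}$ time by keeping one table per bag, summing out forgotten vertices, and multiplying tables entrywise at joins. The lowest degree in the result is the optimum.

\paragraph{Connected $r$-dominating set} Try every vertex $\rho$ as a root. Split state $0$ into two sides, forbid edges between different sides, and require $\rho$ to be on the first side. There are now $2r+2$ states. An $r$-dominating set that contains $\rho$ and has $s$ components is counted $2^{s-1}$ times, so only connected sets survive modulo $2$.

Choose independent uniform weights $\omega(v)\in\{1,\dots,2n\}$, and let a vertex $v$ with label $0$ contribute $yz^{\omega(v)}$ in place of $y$. The Isolation Lemma~\cite{MVV} says that a nonempty family of subsets of $V$ has a unique member of minimum weight with probability at least $1/2$. If there is a solution of size $k$ containing $\rho$, the coefficient of $y^k$, a polynomial in $z$, is therefore nonzero modulo $2$ with probability at least $1/2$. Otherwise it is zero modulo $2$. This gives a $(2r+2)^{\tw+1}n^{O(1)}$-time Monte Carlo algorithm with no false positives.

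\end{document}
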